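\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\HH{\mathcal H}
\def\Z{{\mathbf Z}}
\def\Qv{{\mathbf Q(v)}}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\vac{{\mathbf 1}}
\def\vi{v^{-1}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Factorization of Kazhdan--Lusztig elements]
{Factorization of Kazhdan--Lusztig elements for minuscule and partial
flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov and Lascoux wrote the parabolic Kazhdan--Lusztig elements of a
Grassmannian as products of factors $T_i+f(v)$ along reduced words. We
extend this to all minuscule quotients of simply laced Weyl groups, with
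an explicit formula for orthogonal Grassmannians. We also find all
parabolic quotients with this property, for the symmetric groups and for
all irreducible Weyl groups of rank at least six.
\end{abstract}
\maketitle

\section{Notation}\label{snota}

We begin with our conventions and some standard facts, for which we refer
to \cite{BB}, \cite{D}, \cite{So}.

$W$ is a finite Weyl group with simple reflections $S$, simple roots
$\al_s$ and length function $l$. For $J\subset S$, the set of shortest
representatives of $W/W_J$ is $W^J$. We fix a dominant weight $\om$ with
stabilizer $W_J$ and identify $w\in W^J$ with the weight $w\om$. We put
$I(w)=\{s\in S\mid (w\om,\al_s)\le0\}$.

$\HH$ is the Hecke algebra over $\Qv$, with $(T_s+v)(T_s-\vi)=0$, and
$\HH_I$ is the subalgebra belonging to $W_I$. Replacing $v$ by $-v$ gives
the conventions of \cite{KL}. Let $\chi$ be the character
$T_s\mapsto\vi$. A vector $z$ of an $\HH$-module is \emph{$I$-invariant}
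if $T_sz=\vi z$ for all $s\in I$.

$M^J$ is the module induced from the character $\chi$ of $\HH_J$. It has
a generator $\vac$ and the basis $m_w=T_w\vac$, $w\in W^J$. We put
$\chi(h\vac)=\chi(h)$. A vector is \emph{integral} if its coordinates lie
in $\Z[v^{\pm1}]$, and $O(v^m)$ is the set of rational functions of order
at least $m$ at $v=0$.

$C_w=C^J_w=\sum p_{y,w}m_y$ is the parabolic Kazhdan--Lusztig element,
that is, the unique bar-invariant vector in $m_w+\sum v\Z[v]m_y$. The
lowest term of $\chi(C_w)$ is $v^{-l(w)}$, so $\chi(C_w)\ne0$.

\begin{lemma}\label{known}
\textup{(i)} We have $p_{y,w}=0$ unless $y\le w$, and $p_{y,w}=v$ if $w$
covers $y$. The vector $C_w$ is $I(w)$-invariant. For $s\notin I(w)$,
\[
(T_s+v)C_w=C_{sw}+\sum_{y<w,\ s\in I(y)}a_yC_y,
\]
where $a_y$ is the coefficient of $v$ in $p_{y,w}$.

\textup{(ii)} The $I$-invariant vectors of $M^J$ are spanned by the orbit
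sums $\Sigma(\mu)=\sum_{\nu\in W_I\mu}v^{l(\mu)-l(\nu)}m_\nu$, where $\mu$
is the longest element of its $W_I$-orbit. In particular,
$p_{y,w}=vp_{sy,w}$ if $s\in I(w)\setminus I(y)$.

\textup{(iii)} Let $K\subset J$ and let $u$ be the longest element of
$W_J\cap W^K$. The map $h\vac\mapsto hC^K_u$ embeds $M^J$ in $M^K$ and
sends $C^J_w$ to $C^K_{wu}$.

\textup{(iv)} Let $d$ be the shortest element of a $W_I$-orbit in $W^J$,
and let $J'=\{s\in I\mid(d\om,\al_s)=0\}$. The span of this orbit is the
$\HH_I$-module $M^{J'}$, with generator $m_d$, and the component of
$C_{yd}$ in it is $C^{J'}_y$.

\textup{(v)} Let $J'\subset I$ and $X\in\HH_I$, and let
$X\vac=\sum p_ym_y$ in the $\HH_I$-module $M^{J'}$. Then
$Xz=\sum p_yT_yz$ for every $J'$-invariant vector $z$. So $Xz$ is integral
if $X\vac$ and $z$ are, and $Xz$ is $I$-invariant if $X\vac$ is.
\end{lemma}

We call $w\in W^J$ \emph{factorizable} if
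\[
C^J_w=(T_{t_1}+f_1)\cdots(T_{t_l}+f_l)\,\vac
\]
for some reduced word $w=t_1\cdots t_l$ and some $f_i\in\Qv$. The pair
$(W,J)$ is \emph{factorizable} if all $w\in W^J$ are. We often name a
pair by the types of $W$ and $W_J$.

Let $[r]=(v^r-v^{-r})/(v-\vi)$. The elements
\[
T_s(r)=T_s+\frac{v^r}{[r]}=T_s+v-\frac{[r-1]}{[r]}\qquad(r\ge1)
\]
are bar-invariant, and they act by
\begin{equation}\label{act}
T_s(r)m_\mu=\begin{cases}
m_{s\mu}+\frac{v^{\pm r}}{[r]}\,m_\mu,&\pm(\mu,\al_s)>0,\\[2pt]
\frac{[r+1]}{[r]}\,m_\mu,&(\mu,\al_s)=0.
\end{cases}
\end{equation}
If $st$ has order three, they satisfy the Yang--Baxter equation
\begin{equation}\label{yb}
T_t(a)T_s(a+b)T_t(b)=T_s(b)T_t(a+b)T_s(a).
\end{equation}

The letters of a reduced word of $w$ correspond to the roots in
$\Phi_w=\{\be>0\mid w\be<0\}$: the letter $s$ in $w=usu'$ corresponds to
$u'^{-1}\al_s$. Suppose that $w$ is fully commutative, i.e., its reduced
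words differ only by commutations. Then the letter $c(\be)$ belonging to
$\be$ does not depend on the word, and we call it the \emph{color} of
$\be$. For $r\colon\Phi_w\to\Z_{>0}$ we put
$X_w(r)=\prod T_{c(\be)}(r_\be)$, with the factors in the order of a
reduced word.

We call $(W,J)$ \emph{minuscule} if $W$ is irreducible and simply laced
and $\om\neq0$ can be chosen with $(\om,\be)\in\{0,\pm1\}$ for all roots
$\be$, where $(\be,\be)=2$. These pairs are
\[
(A_{n-1},A_{k-1}\times A_{n-k-1}),\quad (D_n,A_{n-1}),\quad
(D_n,D_{n-1}),\quad(E_6,D_5),\quad(E_7,E_6).
\]
For them the following facts are standard \cite{St}. Every $w\in W^J$ is
fully commutative, and $l(w)=\hgt(\om-w\om)$. The sets $\Phi_w$ are the
lower ideals of the poset of roots with $(\om,\be)=1$. Reduced words, read
from right to left, are the linear extensions of $\Phi_w$. The color of a
root does not depend on $w$, and roots of the same color are comparable.
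Let
\[
K(w)=\{t\in J\mid t\Phi_w=\Phi_w\}=\{t\in J\mid w\al_t\text{ is simple}\}.
\]
Then $I(w)$ consists of $wK(w)w^{-1}$ and the colors of the maximal
elements of $\Phi_w$.

For $(D_n,A_{n-1})$ we take $\al_0=e_1+e_2$, $\al_i=e_{i+1}-e_i$
($1\le i<n$) and $\om=\frac12\sum e_i$. We draw the root $e_i+e_j$,
$i<j$, as a box $(i,j)$ in row $i$ and column $j$. Boxes are ordered
componentwise. The color of $(i,j)$ is $s_{j-i}$, except that $(i,i+1)$
has color $s_0$ for odd $i$. A \emph{diagram} is a lower ideal
$\la=\Phi_{w_\la}$, and its \emph{corners} are its maximal boxes.

\section{The main theorem}\label{smain}

For boxes $(i,j)\le(a,b)$ put
\[
r^{ab}_{ij}=a+b-i-j+1-\delta,\qquad
\delta=\begin{cases}1&\text{if $j\le a$ and $a+b$ is even,}\\
0&\text{otherwise.}\end{cases}
\]
The \emph{shifts} of a diagram $\la$ are
\begin{equation}\label{shifts}
r_{ij}=\max\{r^{ab}_{ij}\mid(i,j)\le(a,b)\in\la\},
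\end{equation}
and we put $X_\la=X_{w_\la}(r)$. Since $r^{ab}_{ij}$ is weakly increasing
in $a$ and in $b$, the maximum may be taken over the corners.

\begin{example}
The diagram with corners $(1,6)$ and $(3,5)$ has the following colors
and shifts:
\[
\begin{matrix}s_0&s_2&s_3&s_4&s_5\\&s_1&s_2&s_3\\&&s_0&s_2\end{matrix}
\qquad\qquad
\begin{matrix}5&4&4&3&1\\&3&3&2\\&&2&1\end{matrix}
\]
Thus $X_\la=T_2(1)T_0(2)\cdot T_3(2)T_2(3)T_1(3)\cdot
T_5(1)T_4(3)T_3(4)T_2(4)T_0(5)$.
\end{example}

\begin{theorem}\label{main}
\textup{(i)} Every minuscule pair is factorizable. For $(D_n,A_{n-1})$
one has $X_\la\vac=C^J_{w_\la}$ for every diagram $\la$.

\textup{(ii)} A pair $(S_n,J)$ is factorizable if and only if any two
simple reflections $s_i,s_j\notin J$ with $i<j$ satisfy
\begin{equation}\label{cond}
j-i\le2\qquad\text{and}\qquad\min(i,\,n-j)\le2.
\end{equation}

\textup{(iii)} Let $W$ be irreducible of rank at least $6$ and not of type
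$A$, and let $J\ne S$. Then $(W,J)$ is factorizable if and only if it is
minuscule or equal to $(B_n,B_{n-1})$.

\textup{(iv)} The pair $(B_n,B_{n-1})$ is factorizable for all $n$, and
$(B_n,A_{n-1})$ is factorizable exactly when $n\le3$.
\end{theorem}

Parts (i) and (iv) settle all Hermitian symmetric pairs. The theorem
leaves open only finitely many irreducible pairs, all in types
$B_2,\dots,B_5$, $D_4$, $D_5$, $F_4$, $G_2$, and we do not classify those.

The Grassmannian case of (i) is the theorem of Kirillov and Lascoux
\cite{KL}, and we use it as known. Factorizations were also given for
non-singular permutations in \cite{L} and for 321-hexagon-avoiding ones in
\cite{BW}. Type $B$ analogues of the product of \cite{KL} appear in
\cite{GP}, for the $q$KZ equation, and in \cite{Sh}, for $(B_n,A_{n-1})$
with two independent Hecke parameters. Part (iv) concerns equal
parameters. The polynomials $p_{y,w}$ for Hermitian symmetric pairs were
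computed in \cite{Bo}. The related problem of writing $C_w$ as a product
of Kazhdan--Lusztig elements of longest elements of parabolic subgroups is
studied in \cite{AS}, \cite{PSSW}. The permutation $45312$, which we use
in Section~\ref{sneg}, is a known obstruction for that problem.

In this section we prove the formula for $(D_n,A_{n-1})$. The plan is that
of \cite{KL}: as $X_\la$ is bar-invariant, it suffices to check that
$X_\la\vac$ is integral and behaves correctly at $v=0$. Corners will be
removed in order of height, as in the resolutions of Zelevinsky \cite{Z}
and Perrin \cite{P}. Our first statement is a form of the usual ``train''
argument for the Yang--Baxter equation.

\begin{proposition}\label{train}
Let $W$ be simply laced, $w$ fully commutative, and $w\al_t=\al_{t'}$ with
$t,t'\in S$. Suppose that $r_\be=r_{\be+\al_t}+1$ whenever both roots lie
in $\Phi_w$. Then, in any module, $X_w(r)$ sends $t$-invariant vectors to
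$t'$-invariant vectors.
\end{proposition}

\begin{proof}
We use induction on $l(w)$. Let $z$ be $t$-invariant, and write $w=w's$
with $l(w')<l(w)$. If $s$ commutes with $t$, then $T_s(r_{\al_s})z$ is
$t$-invariant, and we pass to $w'$. Otherwise the root
$w'\al_t=w\al_s+\al_{t'}$ is negative, so $w=w''ts$ with
$l(w'')=l(w)-2$. The last two factors of $X_w(r)$ are then
$T_t(a)T_s(a+1)$, where $a=r_{\al_s+\al_t}$. Since $T_t(1)z=[2]z$,
equation \eqref{yb} shows that $T_t(a)T_s(a+1)z$ lies in the image of
$T_s(1)$, so it is $s$-invariant. As $ts\al_t=\al_s$, the hypothesis
holds for $w''$ and $s$.
\end{proof}

For a minuscule pair, call $r$ \emph{admissible} if it equals $1$ on the
maximal elements of $\Phi_w$ and satisfies the hypothesis of
Proposition~\ref{train} for all $t\in K(w)$. The factor of a maximal
element can be written leftmost, so we obtain the following.

\begin{corollary}\label{adm}
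If $r$ is admissible, then $X_w(r)$ sends $K(w)$-invariant vectors to
$I(w)$-invariant vectors. In particular, let $w$ be the longest element
of $W^J$, let $\vartheta$ be the highest root, and put
$r_\be=\hgt\vartheta-\hgt\be+1$. Then $X_w(r)\vac=C_w$.
\end{corollary}

We call this last product the \emph{full product} of the pair.

\begin{proposition}\label{reg}
Let $(W,J)$ be minuscule and $w\in W^J$. For $\be\in\Phi_w$ put
$h_\be=\hgt(-w\be)$. Then
\begin{equation}\label{hook}
h_\be=1+\#\{\gamma\in\Phi_w\mid\gamma>\be,\ (\be,\gamma)\ne0\}.
\end{equation}
If $2r_\be>h_\be$ for all $\be$, then
$X_w(r)\vac\in m_w+\sum O(v)m_y$.
\end{proposition}

We prove this in Section~\ref{sreg}.

\begin{lemma}\label{ok}
The shifts \eqref{shifts} are admissible, and $2r_{ij}>h_{ij}$.
\end{lemma}

\begin{proof}
The shift of a corner is $1$. View boxes as unordered pairs, and suppose
that the transposition $(c,c+1)$ preserves $\la$. Let $(a,b)$ be a corner.
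By maximality, either $c\notin\{a,b\}$ or $(a,b)=(c,c+1)$. In both cases,
for $x\ne c,c+1$, the box $\{c,x\}$ lies below $(a,b)$ exactly when
$\{c+1,x\}$ does, and the two boxes have the same $\delta$. This proves
admissibility.

The boxes counted in \eqref{hook} for $(i,j)$ are those boxes of $\la$
that belong to one of the two sequences
\[
(i,j+1),(i,j+2),\dots\qquad\text{and}\qquad
(i+1,j),\dots,(j-1,j),(j,j+1),\dots
\]
If $(a,b)$ is the last box of $\la$ in one of them, then that sequence
contributes at most $r^{ab}_{ij}-1$ boxes. Hence $h_{ij}\le2r_{ij}-1$.
\end{proof}

The correction $\delta$ is explained by the next proposition.

\begin{proposition}\label{one}
If $\la$ has only one corner, then $X_\la\vac$ is integral.
\end{proposition}

\begin{proof}
Passing to a parabolic subgroup, we may assume that the corner is $(k,n)$.
We write $\doteq$ for equality up to a power of $v$. When the factors of
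a subdiagram $\la'$ have been applied, we label the basis vector of weight
$w_{\la'}(\om-\sum_{i\in A}e_i)$ by the set $A\subset\{1,\dots,n\}$, which
has even size. We start from $A=\emptyset$. By \eqref{act}, the factor of
a box $(i,j)$ with shift $r$ acts as follows. If $A$ contains exactly one
of $i,j$, it keeps $A$, with coefficient $[r+1]/[r]$. Otherwise it keeps
$A$ with coefficient $1$, or it adds or removes both $i$ and $j$, with
coefficient $v^{\pm r}/[r]$.

Fix an even $p\le k$ and put $A_p=\{k-p+1,\dots,k\}$. Consider a column
$(1,j),\dots,(k,j)$ with $j>k$ and shifts $u+k-1,\dots,u$, applied to a
vector in which no label contains $j$. We claim that
\begin{equation}\label{col}
\text{this column multiplies the coefficient of $A_p$ by }[u+p]/[u].
\end{equation}
Indeed, suppose that a term ends at $A_p$ and that its label changes on
the way. The first change adds some pair $i,j$, and the second removes a
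pair $i',j$ with $i<i'\le k$. The final label then contains $i$ but not
$i'$, which is false for $A_p$. So the label is constant, and the
coefficients telescope.

Let $Y_k(u)$ be the product over the boxes $i<j\le k$ with shifts
$u+2k-1-i-j$. By Proposition~\ref{train}, all sets
$A\subset\{1,\dots,k\}$ of size $p$ have the same coefficient
$\gamma_k(u)$ in $Y_k(u)\vac$, up to a power of $v$. Splitting off the last
column, we get from \eqref{col}
\[
\gamma_{k+1}(u)\doteq\gamma_k(u+2)\,[u+p]/[u].
\]
We can also split off the first row and take a final label $A\not\ni1$.
Once added in the first row, the index $1$ can never be removed. So the
label stays empty along that row, and
$\gamma_{k+1}(u)\doteq\gamma_k(u)$. Finally, $\gamma_k(1)\doteq1$ by
Corollary~\ref{adm}. Therefore, for odd $u$,
\[
\gamma_k(u)\doteq\prod_{0<c<u,\ c\text{ odd}}\frac{[c]}{[c+p]}.
\]

By the definition of $\delta$, the product $X_\la$ consists of $Y_k(u)$,
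where $u$ is the least odd integer greater than $n-k$, followed by $n-k$
columns as in \eqref{col} with last shifts $n-k,\dots,1$. So the
coefficient of $A_p$ in $X_\la\vac$ is, up to a power of $v$,
\[
\prod_{0<c\le n-k,\ c\text{ even}}\frac{[c+p]}{[c]}.
\]
This is a Gaussian binomial coefficient in $v^2$, hence integral.

The colors of these $n-k$ columns lie in $I(w_\la)$. So every
$W_{I(w_\la)}$-orbit occurring in $X_\la\vac$ contains a label
$A\subset\{1,\dots,k\}$. The permutations of $1,\dots,k$ preserve $\la$,
so the orbit contains some $A_p$. As $X_\la\vac$ is
$I(w_\la)$-invariant, all its coefficients are integral.
\end{proof}

We can now prove that $X_\la\vac=C_{w_\la}$. By Proposition~\ref{reg} and
Lemma~\ref{ok}, only integrality is left, and we use induction on the
number of corners. Suppose there are at least two. Among the corners with
the least sum $a+b$, take the one with the greatest $a$. For any other
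corner $(a',b')$ we have $r^{a'b'}_{ij}\ge r^{ab}_{ij}$ on the boxes below
both. Hence the diagram $\la'$ generated by the other corners keeps its
shifts. Thus $X_\la=X_\theta X_{\la'}$, where $X_\theta$ is the product
over $\theta=\la\setminus\la'$ with shifts $r^{ab}_{ij}$.

If some corner lies in a row $a'>a$, then $\theta$ is a rectangle on which
$\delta=0$, and $X_\theta$ is the full product of a Grassmannian.
Otherwise $\theta$ is a diagonal translate of a diagram with one corner,
and $X_\theta$ is the product of that diagram, possibly with $s_0$ and
$s_1$ interchanged. Let $I$ be the set of colors of $\theta$, and let $s$
be the color of its unique minimal box. In both cases $X_\theta\vac$ is
integral in the $\HH_I$-module $M^{I\setminus\{s\}}$.

Suppose that a box can be added to $\la'$ and has its color in $I$. It is
comparable with a box of $\theta$ of the same color, and so it must be
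the minimal box of $\theta$. Thus $I\setminus\{s\}\subset I(w_{\la'})$.
By Lemma~\ref{known}(v), $X_\la\vac=X_\theta C_{w_{\la'}}$ is integral.
\qed

\section{Regularity at $v=0$}\label{sreg}

Here we prove Proposition~\ref{reg}. If $\be$ belongs to the leftmost
letter of $w$, then $h_\be=1$. If a letter $s$ with root $\gamma$ is added
on the left, then $-w\be$ increases by $(\be,\gamma)\al_s$. Here
$(\be,\gamma)\in\{0,1\}$, since $\be+\gamma$ is not a root, and
$(\be,\gamma)=1$ forces $\gamma>\be$. This gives \eqref{hook}.

Expand $X_w(r)\vac$ by \eqref{act} as a sum over paths
$\om=\mu_0,\mu_1,\dots,\mu_l$, where $l=l(w)$. Let step $i$ have the
letter $s$ and the root $\be$, and call it a \emph{pause} if
$\mu_i=\mu_{i-1}$. Let $N$ be the number of pauses, and let $B$ be the set
of roots of the pauses with $(\mu_i,\al_s)=1$. The coefficient of a pause
has order $2r_\be-1$ if $\be\in B$, and order $-1$ otherwise. The other
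steps have coefficient $1$. So the path contributes a term of order
$\sum_{\be\in B}2r_\be-N$.

Let $u_i$ be the product of the letters not yet used after step $i$, so
that $u_i\al_s=-w\be$. The weights $u_i\mu_i$ lead from $w\om$ to $\mu_l$.
They change only at pauses, and then by $(\mu_i,\al_s)\,u_i\al_s$. Taking
heights, we get $l-l(\mu_l)\le\sum_{\be\in B}h_\be$. Also
$l(\mu_l)\le l-N$. Hence the order of the term is at least
$\sum_{\be\in B}(2r_\be-h_\be)$, which is positive if $B\ne\emptyset$. The
first pause of a path always belongs to $B$, and the path without pauses
gives $m_w$. \qed

\section{Quadrics and the exceptional types}\label{sexc}

\begin{lemma}\label{chain}
Suppose that the elements $y\le w$ of $W^J$ form a chain
$y_0<\dots<y_l=w$, with $y_i=t_iy_{i-1}$. Put
$\Sigma_i=\sum_{j\le i}v^{i-j}m_{y_j}$.

\textup{(i)} We have
$T_{t_l}(r)T_{t_{l-1}}(r+1)\cdots T_{t_1}(r+l-1)\vac
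=m_w+\frac{v^r}{[r]}\Sigma_{l-1}$. For $r=1$ this vector is
$\Sigma_l=C_w$.

\textup{(ii)} If the $t_i$ are distinct, then every vector
$m_w+\sum_{i<l}z_im_{y_i}$ with $z_i\in O(v^{2-l+i})$ has the form
$(T_{t_l}+f_l)\cdots(T_{t_1}+f_1)\vac$.
\end{lemma}

\begin{proof}
The reflection $t_l$ permutes the chain and exchanges $y_{l-1}$ and $y_l$.
So $\Sigma_{l-2}$ is $t_l$-invariant, and (i) follows from \eqref{act} by
induction. In (ii), $t_l$ fixes $y_0,\dots,y_{l-2}$. Put
$f_l=z_{l-1}\in O(v)$. The given vector is
\[
(T_{t_l}+f_l)\Bigl(m_{y_{l-1}}+\sum_{i<l-1}\frac{z_i}{\vi+f_l}\,m_{y_i}\Bigr),
\]
and induction applies again.
\end{proof}

Part (i) shows that $(B_n,B_{n-1})$ is factorizable.

Now let $J=S\setminus\{s\}$ and $w=ys\in W^J$ with $y\in W_J$. The only
element below $w$ outside the $W_J$-orbit of $s$ is the identity. If a
product $X$ factorizes $C^{J'}_y$ in that orbit, Lemma~\ref{known}(iv)
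gives
\begin{equation}\label{cone}
C_w=Xm_s+p_{1,w}\vac=X\bigl(T_s+p_{1,w}/\chi(X)\bigr)\vac.
\end{equation}
For $(D_n,D_{n-1})$ this orbit is a copy of $(D_{n-1},D_{n-2})$, and it
contains all elements except the identity and the longest one. So this
pair is factorizable, by Corollary~\ref{adm} and induction from
$D_3=A_3$.

We turn to $E_N$, $N=6,7$. The nodes $1,3,4,\dots,N$ form a path, the node
$2$ is joined to $4$, and $\om$ is the fundamental weight $\om_N$. In
these types the constants $f_i$ cannot always be of the form $v^r/[r]$.

\begin{example}
Let $w=s_5s_1s_4s_3s_2s_4s_5s_6$ in $E_6$. In \eqref{cone} we have
$\chi(X)=[2][4][6]/[3]$ and $p_{1,w}=v^2+v^6+v^8$. The last constant is
forced, and its value at $v=1$ is $3/16$.
\end{example}

Put $I=S\setminus\{s_1\}$ and $n=N-1$. We identify $W_I$ with the group
$D_n$ of Section~\ref{snota}, so that the nodes $2,3,\dots,N$ become
$0,1,\dots,n-1$. There are three $W_I$-orbits in $W^J$. In increasing
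order, their sizes are $10,16,1$ for $E_6$ and $12,32,12$ for $E_7$. The
first is $(D_n,D_{n-1})$, so its elements are factorizable. We denote them
by their $D_n$-weights $e_c$, $c=\pm1,\dots,\pm n$, where $e_{-c}=-e_c$.
The identity is $e_n$, and $c$ decreases as one goes up in the Bruhat
order. The second orbit is a copy of $(D_n,A_{n-1})$. Its shortest element
is $d=s_1s_3s_4\cdots s_N$, and the elements below $d$ form the chain
$e_n<\dots<e_1<d$. We write $L_a$ for the Kazhdan--Lusztig element of
$e_a$, $1\le a\le n$.

\begin{proposition}\label{mid}
Every element of the second orbit is factorizable.
\end{proposition}

\begin{proof}
Let $w=yd$ with $y=w_\la\in W_I$. Then $C_w=X_\la m_d+z$, with $z$ in the
span of the first orbit. By Lemma~\ref{chain}(ii), it is enough to show
that
\begin{equation}\label{goal}
z=\sum_ag_aX_\la L_a\qquad\text{with }g_a\in O(v^{2-a}).
\end{equation}

As a signed permutation, $y$ satisfies $y(1)<\dots<y(n)$. The tableau
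criterion for the Bruhat order therefore gives
\begin{equation}\label{tab}
x(b)\ge y(a)\qquad\text{for $x\le y$ and $b\ge a\ge1$.}
\end{equation}
Let $A$ consist of $1$ and all $a>1$ with $(a-1,a)\notin K(y)$. Let $U$ be
the space of $I(y)$-invariant vectors supported on
$\{e_c\mid c\ge y(1)\}$. By \eqref{tab}, $z\in U$. For $a\in A$ the vector
$L_a$ is $K(y)$-invariant, so $X_\la L_a\in U$ by Corollary~\ref{adm},
Lemma~\ref{ok} and \eqref{tab}.

We claim that a vector of $U$ is determined by its coefficients at
$e_{y(a)}$, $a\in A$. Let $e_c$, with $c\ge y(1)$, be the longest element
of its $W_{I(y)}$-orbit. If $c=-n$, then $c=y(1)$. Otherwise there are
simple roots of the form $e_c-e_{c'}$, and none of them belongs to $I(y)$.
For each of them, this says that $c$ is among $y(1),\dots,y(n)$ and $c'$
is not. So $c=y(a)$ for some $a$, and if $a>1$, then
$e_{y(a)}-e_{y(a-1)}$ is not simple. Thus $a\in A$, which proves the
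claim.

Put $\tilde m_\mu=v^{l(\mu)}m_\mu$ and $\mathcal L=\sum O(1)\tilde m_\mu$.
By \eqref{act}, $vT_s(r)$ preserves $\mathcal L$, and modulo
$v^2\mathcal L$ it sends $\tilde m_\mu$ to $\tilde m_{\max(\mu,s\mu)}$.
Also $v^{n-a}L_a\equiv\tilde m_{e_a}$. Hence
$v^{l(w)-a}X_\la L_a\equiv\tilde m_\nu$, where $\nu$ is the greatest of
the elements $xe_a$, $x\le y$. By \eqref{tab}, $\nu=e_{y(a)}$. So the
coordinates of the vectors $v^{l(w)-a}X_\la L_a$ at the
$\tilde m_{e_{y(a')}}$, for $a,a'\in A$, form a matrix congruent to the
identity modulo $v^2$. Since $v^{l(w)}z\in v^2\mathcal L$, we obtain
\eqref{goal}.
\end{proof}

Together with Corollary~\ref{adm}, this settles $E_6$.

\begin{proposition}
For $E_7$, every element of the third orbit is factorizable.
\end{proposition}

\begin{proof}
Let $u$ be the longest element for $(E_6,D_5)$, and let $X_u$ be the full
product. The orbit begins with $d'=us_7$, of length $17$. Its elements of
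length at most $21$ are $s_{8-j}\cdots s_6s_7d'$, $0\le j\le4$. We claim
that their Kazhdan--Lusztig elements are
\[
T_{8-j}(1)\cdots T_7(j)\cdot X_u\,T_7(9)\vac .
\]
First we check the hypothesis of Proposition~\ref{reg}. For $\al_7$ we
have $r=9$ and $h\le\hgt\vartheta=17$. A root $\be$ belonging to $X_u$ has
$r_\be=13-\hgt\be$, and $h_\be=r_\be$ when $j=0$. The $j$ further roots
have heights $9,\dots,8+j$. By \eqref{hook}, they increase $h_\be$ by at
most $12-\hgt\be<r_\be$, and they satisfy $h\le r$ themselves.

Next, $\chi(X_u)=[9][12]/[4]$, the symmetrized Poincar\'e polynomial of
$(E_6,D_5)$. So
$X_uT_7(9)\vac=X_um_{s_7}+v^9\frac{[12]}{[4]}\vac$ is integral, and it
equals $C_{d'}$. This vector is invariant under $S\setminus\{s_7\}$, so
integrality for $j>0$ follows from Lemmas~\ref{chain}(i)
and~\ref{known}(v). The claim is proved.

For $1\le i\le7$, let $w_i$ have the weight $s_i\cdots s_7(-\om_7)$,
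where the letters follow the path from $i$ to $7$ in the Dynkin diagram.
Then $I(w_i)=S\setminus\{s_i\}$. Apart from the longest element, the
elements still to be treated are $w_2,\dots,w_7$. The element $w_1$ is the
longest one of the second orbit, and we will deduce the others from it.

Put $r_\be=14-\hgt\be$ on $\Phi_{w_1}$. The six roots of $d$ get the
shifts $13,\dots,8$. The other roots have heights $5,\dots,13$ and give
the full product $Y$ of $(D_6,A_5)$. By Lemma~\ref{chain}(i),
\[
X_{w_1}(r)\vac=Ym_d+\frac{v^8}{[8]}\,YL_1 .
\]
By Lemma~\ref{known}(v), $YL_1$ is a multiple of the sum $\Sigma$ of the
first orbit. Applying $\chi$, we find that the factor is the symmetrized
Poincar\'e polynomial $[6][8]/[3]$ of $(D_5,A_4)$. So the second term is
$(v^5+v^{11})\Sigma$, and $X_{w_1}(r)\vac=C_{w_1}$.

All the $w_i$ lie in one orbit of $W_J=W(E_6)$. Let $d''$ be its shortest
element, $M'$ its span, and $\pi\colon M^J\to M'$ the projection. Then
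$C_{w_1}=X'Z$ with $X'\in\HH_J$ and $Z=X_{d''}(r)\vac$. By
Proposition~\ref{train}, $Z$ is invariant under all simple reflections
that fix $d''\om$. So there is an $\HH_J$-homomorphism
$\psi\colon M'\to M^J$ with $\psi(m_{d''})=Z$. As $\pi Z=m_{d''}$, the
$\HH_J$-homomorphism $\psi\pi$ fixes $C_{w_1}$.

By Lemma~\ref{known}(ii), the sum in Lemma~\ref{known}(i) for $w=w_i$,
$s=s_i$ involves only elements $s_jw_i$. Writing $j\sim i$ for adjacent
nodes, we get for $i\le6$
\[
b_i:=(\vi-T_i)C_{w_i}=[2]C_{w_i}-\sum_{j\sim i}C_{w_j}.
\]
Moreover $(\vi-T_j)b_i=-b_j$ for adjacent $i,j\le6$. So $\HH_JC_{w_1}$
contains $b_1,\dots,b_6$. These vectors and $C_{w_1}$ span the same space
as $C_{w_1},\dots,C_{w_7}$. Hence $\psi\pi$ fixes every $C_{w_i}$. By
Lemma~\ref{known}(iv) and the case of $E_6$, we have
$\pi C_{w_i}=X_im_{d''}$ for a product $X_i$ along a reduced word of
$w_id''^{-1}$. Therefore $C_{w_i}=X_iX_{d''}(r)\vac$.
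\end{proof}

This completes the proof of Theorem~\ref{main}(i).

\section{Partial flag varieties of type $A$}\label{sflag}

In this section we show that \eqref{cond} is sufficient. We write weights
of $S_n$ as words in the letters $0,1,2,\dots$, with $\om$ weakly
decreasing. Then $l(\mu)$ is the number of pairs $i<j$ with $\mu_i<\mu_j$.
We write $\mu$ for $m_\mu$ and $C(\mu)$ for $C_\mu$, and we extend
concatenation bilinearly. For a weakly increasing word $\sigma$, the orbit
sum over all rearrangements is $\Sigma(\sigma)=C(\sigma)$.

\begin{lemma}\label{red}
In each of the following cases, $\mu$ is factorizable if $\mu^*$ is.

\textup{(a)} $\mu=\mu^*0$.

\textup{(b)} For some $x$, all letters $x$ of $\mu$ precede all letters
$x+1$, and $\mu^*$ arises by identifying these two letters.

\textup{(c)} $\mu=\rho x^k\tau$ and $\mu^*=\rho\tau$, where $x$ is the
largest letter and $\rho$ is weakly increasing and does not contain $x$.
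Moreover, either $x$ does not occur in $\tau$, or else $k=1$, $\rho$
consists of zeros, and $x$ occurs once in $\tau$, not in the first place.
\end{lemma}

\begin{proof}
In (a) we have $C(\mu)=C(\mu^*)0$. Case (b) follows from
Lemma~\ref{known}(iii) and Corollary~\ref{adm}.

In (c), $x^kC(\mu^*)=C(x^k\mu^*)$, so we may assume that $\rho$ has length
$g>0$. Write $C(\mu^*)=\sum p_{\sigma\tau'}\Sigma(\sigma)\tau'$, with
$\sigma$ weakly increasing of length $g$. Let $X$ be the full product of
$(S_{k+g},S_k\times S_g)$. By Lemma~\ref{known}(v), $X$ sends
$x^k\Sigma(\sigma)$ to a multiple of $\Sigma(\sigma x^k)$. Applying
$\chi$, we see that the factor is $1$ if $x$ does not occur in $\sigma$,
and $[2]$ if it does. In the latter case
$s_g\in I(\mu^*)\setminus I(\sigma\tau')$ and
$s_g(\sigma\tau')\ne\mu^*$, so $p_{\sigma\tau'}\in v^2\Z[v]$ by
Lemma~\ref{known}(ii). Hence $X\bigl(x^kC(\mu^*)\bigr)=C(\mu)$.
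\end{proof}

Condition \eqref{cond} survives the deletion of letters from a word, the
identification of two consecutive letters, and the symmetry
$s_i\mapsto s_{n-i}$. We use induction on $n$, and then on the number of
distinct letters, which is at most four. The case of two letters is
\cite{KL}. With more letters, we may assume by symmetry that the largest
one occurs at most twice. By (a) and (c), we may then assume that $\mu$
does not end in $0$ and that its first nonzero letter is not the largest.

If there are four letters, then $1$ and $2$ occur once each. Unless (b)
applies, some $3$ precedes the $2$, and the $2$ precedes the $1$. The
first nonzero letter is then $3$, which we have excluded. If there are
three letters, then $1$ and $2$ occur at most twice each. Unless (b)
applies, the nonzero letters of $\mu$ read $121$, $1221$ or $1212$.

For these words we use two generators of quantum $\mathfrak{sl}_3$, which
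commute with $\HH$ (see \cite{FKK}). The operator $P$ sends a word to the
sum of the words obtained by changing one $0$ to $1$. Each term has the
coefficient $v^{n_0-n_1}$, where $n_x$ is the number of letters $x$ to the
right of the changed place. The operator $Q$ changes one $1$ to $2$ in the
same way, with coefficient $v^{n_1-n_2}$. Put $P^{(2)}=P^2/[2]$.

Each of $P$, $P^{(2)}$, $Q$ sends $\vac$ to the full product of a
Grassmannian applied to $\vac$. So these operators preserve integrality,
bar-invariance, and the property of being a product of factors $T_i+f$
applied to $\vac$. Whenever we obtain $C(\mu)$ in this way below, the
number of factors is $l(\mu)$, so they form a reduced word.

Let $\ord z$ be the least order at $v=0$ of a coordinate of $z$. On words
with $m$ letters $1$, the operator $P$ lowers $\ord$ by at most $m$. It
does not lower it on a word with a single $1$ and a $0$ to the right of
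it. The same holds for $Q$, with $1,2$ in place of $0,1$.

\emph{The cases $121$ and $1221$.} Write $\mu=\nu1$. If $\nu$ has no $0$
to the right of its $1$, then $\mu=0^g12^k1$ and (c) applies. Otherwise
$\ord PC(\nu)\ge0$, and so
\[
P\bigl(C(\nu)0\bigr)=C(\nu)1+v\bigl(PC(\nu)\bigr)0=C(\mu).
\]

\emph{The case $1212$.} Write $\mu=\nu0^g10^h2$ with $\nu=0^e10^f2$.

Let $h\ge2$, and put $z=C(\nu0^g1)$. The leading word of $z$ ends in $1$,
and the other words have coefficients in $v\Z[v]$. So $\ord Qz\ge0$ and
$\ord QPz\ge-2$. Hence
\[
QP(z\,0^{h+1})=z\,\Sigma(0^h2)+v(Qz)\Sigma(0^h1)+v^{h+1}(QPz)0^{h+1}=C(\mu).
\]

Let $h=0$. If $f=g=0$, then (b) applies. Otherwise put $z=C(\nu)$. Then
$\ord Pz\ge-g$, and therefore $\ord P^{(2)}z\ge-g-1$. We have
\begin{multline}\label{five}
QP^{(2)}(z\,0^{g+2})=z\,\Sigma(0^g12)+v^2(Qz)\Sigma(0^g11)
+v^{g+1}(Pz)\Sigma(0^{g+1}2)\\
+v^{g+2}(QPz)\Sigma(0^{g+1}1)+v^{2g+4}(QP^{(2)}z)0^{g+2}.
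\end{multline}
The second, third and fourth terms have order at least $1$, and the fifth
has order at least $2$. So this vector is $C(\mu)$.

Finally, let $h=1$. In $C(\nu0^g12)$, every word ending in $0$ has its
coefficient in $v^2\Z[v]$. If $f+g>0$, this is seen from \eqref{five}. If
$f=g=0$, then Lemma~\ref{known}(iii) gives a factor $v$ for each pair
consisting of a $1$ and a later $0$, and there are at least two such
pairs. It follows that
$(T_{n-1}+v)\bigl(C(\nu0^g12)0\bigr)=C(\mu)$. \qed

\section{Elements without a factorization}\label{sneg}

We say that $(W,J)$ \emph{contains} the pairs $(W_I,J')$ that arise as in
Lemma~\ref{known}(iv).

\begin{lemma}\label{her}
A pair contained in a factorizable pair is factorizable.
\end{lemma}

\begin{proof}
Let $X$ be a product of factors $T_s+f$ along a reduced word of $w=yd$,
where $y\in W_I$ and $d$ is the shortest element of $W_Iw$. Write
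$X=\sum h_eT_e$, with $h_e\in\HH_I$ and $e$ shortest in $W_Ie$. Only
elements $e\le d$ occur. We claim that $h_d$ is a product of such factors
along a reduced word of $y$. Indeed, multiply $X$ on the right by $T_s+f$,
where $ws>w$. Either $ds>d$ is again shortest in its coset, and its new
coefficient is $h_d$; or $ds=td$ with $t\in I$, and the new coefficient of
$T_d$ is $h_d(T_t+f)$. The claim follows by induction.

If $w\in W^J$, then $d$ is shortest in $W_IdW_J$. So the component of
$X\vac$ in the orbit of $d$ is $h_dm_d$, and Lemma~\ref{known}(iv)
finishes the proof.
\end{proof}

The following test uses exterior powers of the permutation module; such
representations of Hecke algebras go back to \cite{CIK}.

\begin{lemma}\label{ext}
Let $h$ be an integral element of the Hecke algebra of $S_n$ which is a
product of any number of factors $T_i+f$. Let $\sum c_xx$ be its value at
$v=1$. Then on $\Lambda^3\mathbf Q^n$
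\[
\Bigl(\sum c_x\Bigr)^2\sum c_x\Lambda^3(x)=\Lambda^3\Bigl(\sum c_xx\Bigr).
\]
\end{lemma}

\begin{proof}
On the $n$-dimensional module $V=M^{S\setminus\{s_1\}}$ we have
$vT_i=1+R_i$, where $R_i$ has rank one. Hence
$\Lambda^3(a+bR_i)=a^2(a+bR_i')$, where $R_i'$ is the derivation induced
by $R_i$. The operators $\Lambda^3(vT_i)=1+R_i'$ satisfy the braid
relations, and they are diagonalizable with eigenvalues in $\{1,-v^2\}$.
So $vT_i\mapsto1+R_i'$ defines a representation $\varrho$ of $\HH$. The
identity $\Lambda^3(h|_V)=\chi(h)^2\varrho(h)$ holds for $h=T_i+f$, and it
is multiplicative in $h$. Now put $v=1$.
\end{proof}

\begin{proposition}\label{bad}
The following pairs are not factorizable:

\textup{(a)} $(S_5,J)$ with $s_1,s_4\notin J$;

\textup{(b)} $(S_7,J)$ with $s_3,s_4\notin J$;

\textup{(c)} $(D_5,\{s_2,s_3,s_4\})$;

\textup{(d)} $(B_4,A_3)$.
\end{proposition}

\begin{proof}
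For (a) and (b) we prove more: $C^\emptyset_{45312}$ and
$C^\emptyset_{7324651}$ are not products of factors $T_i+f$ along any
word, reduced or not. This suffices, by Lemma~\ref{red}(b).

By Lemma~\ref{known}(iii), these two elements come from the words
$1|012|1$ and $022|1|002$, where the bars mark the three blocks of $\om$.
Let $u_1,u_2,u_3$ be the indicator vectors of the blocks. For a word $\mu$,
let $N(\mu)$ be the $3\times3$ matrix whose $k$-th row counts the letters
$2,1,0$ in the $k$-th block. Let $c_\mu$ be the coefficient of $\mu$ in the
parabolic element at $v=1$. If there were a factorization, the diagonal
matrix coefficient of $u_1\wedge u_2\wedge u_3$ in Lemma~\ref{ext} would
give
\begin{equation}\label{det}
\Bigl(\sum c_\mu\Bigr)^2\sum c_\mu\det N(\mu)=\det\sum c_\mu N(\mu).
\end{equation}
Below, $\Sigma$ is the orbit sum for permutations within the blocks.

(a) The bar-invariant vector
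\[
T_2(1)T_3(2)T_2(1)T_1(1)T_4(1)\vac-C(11120)-C(20111)-[2]\vac
\]
equals
$\Sigma(1|012|1)+v^2\Sigma(1|112|0)+v^2\Sigma(2|011|1)+(v+v^5)\vac$, so it
is $C(10121)$. The four orbits have total weights $6,3,3,2$ and
determinants $0,-1,-1,3$. The left side of \eqref{det} is $0$, and the
right side is
\[
\det\begin{pmatrix}5&9&0\\9&24&9\\0&9&5\end{pmatrix}=-210.
\]

(b) The bar-invariant vector
\[
T_1(1)T_2(2)T_6(1)T_5(2)C(2201200)-C(1222000)-C(2220001)-[2]\vac
\]
equals
\begin{multline*}
\Sigma(022|1|002)+v\Sigma(122|0|002)+v\Sigma(022|2|001)\\
+(v^2+v^4)\bigl(\Sigma(122|2|000)+\Sigma(222|0|001)\bigr)
+(v+v^3+2v^5+v^7)\vac,
\end{multline*}
so it is $C(0221002)$. The six orbits have total weights $9,9,9,6,6,5$ and
determinants $3,1,1,-3,-3,9$. The left side of \eqref{det} is
$44^2\cdot54=104544$, and the right side is
\[
\det\begin{pmatrix}99&15&18\\15&14&15\\18&15&99\end{pmatrix}=96228.
\]

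(c) A factorization for $w=s_4s_3s_2s_1s_0$ has the form
\[
Y(T_1+f)(T_0+g)\vac=Ym_{s_1s_0}+gYm_{s_1}+fYm_{s_0}+fg\chi(Y)\vac,
\qquad Y\in\HH_J.
\]
The first three terms lie in three different $W_J$-orbits, each a copy of
the same pair $(A_3,A_2)$. The first term must be the orbit sum. Hence
$\chi(Y)=[4]$, and $Ym_{s_1}$, $Ym_{s_0}$ are orbit sums as well. Their
longest elements are covered by $w$, so $f=g=v$. But
$v^2[4]\notin v\Z[v]$.

(d) Let $J=\{s_1,s_2,s_3\}$, and let $s_0$ be the remaining generator. The
basis vectors $m_A$ are indexed by the subsets $A\subset\{1,2,3,4\}$. At
$v=1$ we identify $m_A$ with $\prod_{i\in A}x_i$, where $x_i^2=1$. Then
$S_4$ permutes the variables and $s_0$ multiplies by $x_1$. The element
$w=s_1s_0\cdot s_2s_1s_0\cdot s_3s_2s_1s_0$ is fully commutative and
corresponds to $A=\{2,3,4\}$. Its Kazhdan--Lusztig polynomials are $1$ for
$|A|=2,3$ and $1+q^2$ for $|A|\le1$ (see \cite{Bo}). So at $v=1$ we have
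$C_w=\epsilon_3+\epsilon_2+2\epsilon_1+2$, where the $\epsilon_i$ are the
elementary symmetric polynomials.

Suppose that $C_w=X_3X_2X_1\vac$, according to the three groups of
letters. Taking the components with $4\in A$, and with $3,4\in A$, we get
$X_3X_2\vac=C_{\{2,3\}}$ and $X_3\vac=C_{\{2\}}$. The second equation
forces $X_3=T_1(1)T_0(2)$. At $v=1$, with $p=x_1+x_2$, this operator acts
by
\[
1\mapsto1+p,\quad x_1\mapsto2+\tfrac12p,\quad
x_2\mapsto\tfrac12p+2x_1x_2,\quad x_1x_2\mapsto p+x_1x_2 .
\]
So, at $v=1$ and therefore over $\Qv$, it maps the span of
$m_\emptyset,m_{\{1\}},m_{\{2\}}$ bijectively onto the $s_1$-invariant
vectors supported on $A\subset\{1,2\}$. Hence the first equation has a
unique solution $X_2\vac$ in $m_{\{3\}}$ plus this span. The solution is
regular at $v=1$, with value $x_3+\frac12x_2+\frac56x_1+\frac13$. It
determines the three constants of $X_2$ one after another. They are
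regular at $v=1$, where
\[
X_2=(s_2+\tfrac12)(s_1+\tfrac59)(s_0+\tfrac17).
\]

The component of $C_w$ with $4\notin A$ must lie in the image under
$X_3X_2$ of the span of $m_\emptyset,m_{\{1\}},m_{\{2\}},m_{\{3\}}$. This
linear dependence of five vectors would persist at $v=1$. There $X_2$ maps
the span of $1,x_1,x_2$ onto the span of $1$, $X_2\vac$ and
$42x_1x_3+21x_1x_2+4x_1$. Also $X_3X_2$ commutes with multiplication by
$x_1+x_2+x_3$. So, in the basis $1,p,x_1x_2,x_3,px_3,x_1x_2x_3$, the image
is spanned by the independent vectors
\[
(1,1,0,0,0,0),\quad(2,1,1,1,1,0),\quad(8,23,21,84,21,0),\quad(3,4,2,4,2,3).
\]
All four are orthogonal to $(21,-21,-33,12,0,13)$. The component of $C_w$
is $(2,2,1,2,1,1)$, and its scalar product with that vector is $4$. This
is a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{main}, using Lemma~\ref{her}
throughout.

\emph{Part} (ii). Any letters of $\om$ can be moved to consecutive places.
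So if $s_i,s_j\notin J$ and $j-i\ge3$, the pair contains one of type (a).
If $\min(i,n-j)\ge3$, it contains one of type (b).

\emph{Part} (iv). For $n\ge4$ the pair $(B_n,A_{n-1})$ contains (d). For
$n\le3$, Lemma~\ref{chain}(i) covers all elements except $\{1,3\}$,
$\{2,3\}$ and $\{1,2,3\}$. We have $C_{\{1,3\}}=T_2(1)C_{\{1,2\}}$, and
$C_{\{2,3\}}$ was factorized in the proof of (d). Finally,
\[
C_{\{1,2,3\}}=T_0(1)T_1(2)T_0(3)\bigl(m_{\{3\}}+v^3\vac\bigr),
\]
and Lemma~\ref{chain}(ii) applies to the last vector.

\emph{Part} (iii), \emph{types $B_n$ and $D_n$.} If $\om$ has only one
nonzero coordinate, the pair is $(B_n,B_{n-1})$ or $(D_n,D_{n-1})$. Assume
that it has more. Let $a$ be the largest absolute value of a coordinate,
and let it occur $k$ times. As $n\ge6$, we can move any five coordinates,
with any signs, to the first five places.

If $k\le n-3$, we can choose them so that the largest and the smallest
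occur only once. For $k\ge2$, take $a$, $-a$ and three coordinates of
smaller absolute value. For $k=1$, take $a$, one negative coordinate and
three nonnegative ones. This gives (a). If $k\ge n-2$, then $k\ge4$. In
type $B_n$ we get (d). In type $D_n$ we get (c), unless $k=n$, in which
case the pair is minuscule.

\emph{Part} (iii), \emph{type $E_N$.} First consider a group of type
$D_m$, $m\ge5$, or $E_m$. Its highest root is a fundamental weight
$\om_i$. Choose $x$ so that $x\om_i$ is the highest root of a standard
subsystem $A_4$. If $s_i\notin J$, then every root positive on $x\om_i$ is
positive on $x\om$, and so the pair contains one of type (a).

Now let $(E_N,J)$ be factorizable, and apply this remark to the standard
subsystems of types $D_m$ and $E_m$. It shows that $J$ contains $s_2$,
$s_3$ and $s_5,\dots,s_{N-1}$, that it contains $s_1$ if $N\ge7$, and that
it contains $s_8$ if $N=8$. Suppose that $s_4\notin J$. Then
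$s_1s_3s_4\om$ is dominant for the subsystem $D_5$ on the nodes
$2,\dots,6$, and it is positive on $\al_5$, so the remark applies again.
Hence $s_4\in J$. Finally, for $N=6$, part (ii) applied to $A_5$ shows
that $J$ contains $s_1$ or $s_6$. Only the minuscule pairs remain. \qed

\end{document}
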